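\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\mres}{\llcorner}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\cc}{\subset\joinrel\subset}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
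\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Soap films with electric double layers]{Smoothness and positive thickness \\ of soap films with electric double layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In capillarity models for soap films, minimizers may collapse onto surfaces of zero thickness. The classical physical explanation of why real films do not collapse is the repulsion between the electric double layers on their two faces. We prove that this mechanism works for arbitrary wire frames. When the nonlinear Poisson--Boltzmann free energy is added to Gauss' energy and the Debye length $\de$ is small, minimizers with given volume and spanning class exist, have smooth boundary, and have thickness at least $c\,\de$, in ambient dimensions three to seven. As $\de\to0^+$ they converge to a generalized capillarity minimizer, on whose collapsed region we derive Derjaguin's thickness law and the balance between mean curvature and weight. As the volume also vanishes they converge to a solution of Plateau's problem. Soap films with $Y$-points and $T$-points are thus obtained as limits of smooth equilibria.
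\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A soap film is a region filled with liquid, and a minimal surface describes it only after its thickness has been forgotten. To recover the missing length scale, Maggi, Scardicchio and Stuvard \cite{MSS} and King, Maggi and Stuvard \cite{KMS1} proposed to minimize Gauss' capillarity energy among regions of given volume that span a wire frame. The resulting theory explains how liquid gathers in Plateau borders. It does not give a thickness to the films between the borders, because the infimum may be reached only after the liquid has {\bf collapsed} onto surfaces of multiplicity two. These surfaces are the subject of \cite{KMS3}.

In physical chemistry, the equilibrium thickness of a film is attributed to a {\bf disjoining pressure} \cite{DCM,VO}. An ionic surfactant charges the two faces of the film, each face attracts a layer of counterions, and the faces repel when these layers overlap. For a flat infinite film the effect is computed from an ordinary differential equation. For a film on a wire frame one faces a free boundary problem, in which the electric potential solves a nonlinear Neumann problem on a domain whose shape, topology and thickness are all unknown.

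In this paper we solve that problem for small Debye length. We show that minimizers exist, that they are smooth and never collapse, and that the spanning condition exerts no force on them. We then recover from them the collapsed capillarity minimizers, the thickness profile of the collapsed regions, and the singular surfaces of Plateau.

\subsection{The soap film capillarity model}
Throughout the paper $2\le n\le6$, and $\Om=\R^{n+1}\setminus W$ is a connected open set whose boundary is smooth, compact and non-empty. We are given a potential energy density $g$, and allow two situations:
\begin{itemize}
\item $W$ is a compact wire frame and $g=0$, as in \cite{KMS1,KMS3};
\item $\Om$ is bounded and $g\in C^\infty(\cl(\Om))$, as for a wire frame in a container with gravity.
\end{itemize}
We write $d$ for the geodesic distance in $\cl(\Om)$, set $U_t(S)=\{x\in\Om:d(x,S)<t\}$, and denote by $P(E)=\H^n(\Om\cap\pa^*E)$ the perimeter relative to $\Om$.

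Following Harrison and Pugh \cite{HP} and \cite{DLGM}, we fix a {\bf spanning class} $\C$, that is, a non-empty family of smooth embedded loops in $\Om$ which is closed under homotopy in $\Om$. A relatively closed set $S\subset\Om$ is {\bf spanning} if it meets every loop of $\C$. We assume that {\bf Plateau's problem}
\[
\ell=\inf\big\{\H^n(S):\mbox{$S$ is spanning}\big\}
\]
has finite infimum. Minimizers then exist, and when $n=2$ they obey Plateau's laws \cite{Taylor}. For $0<\e<|\Om|$, let $\E(\e)$ be the family of sets of finite perimeter $E\subset\Om$ such that
\begin{equation}\label{class}
|E|=\e\,,\qquad U_t(S)\subset E\quad\mbox{for some spanning set $S$ and some $t>0$}\,.
\end{equation}
No lower bound on $t$ is imposed. The {\bf soap film capillarity problem} is
\begin{equation}\label{psi0}
\psi_0(\e)=\inf\Big\{P(E)+\int_Eg:E\in\E(\e)\Big\}\,.
\end{equation}
Here it is the bulk of $E$ that spans, as in \cite{MNR1}. In \cite{KMS1,KMS2,KMS3} the condition is placed on $\Om\cap\pa E$.

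In either formulation, limits of minimizing sequences are pairs $(K,E)$ with $\Om\cap\pa E\subset K$ and with relaxed surface energy $P(E)+2\,\H^n(K\setminus\pa^*E)$. The existence of these generalized minimizers and their convergence to minimizers of $\ell$ were proved in \cite{KMS1}. The sign of their pressure was studied in \cite{KMS2}, and the smoothness of the exterior collapsed region $K\setminus\cl(E)$ was proved in \cite{KMS3}. For bulk spanning, Maggi, Novack and Restrepo obtained the regularity across the transition lines \cite{MNR1} and analyzed the wetting of singularities \cite{MNR3}. Novack identified the relaxation \cite{Novack}, and Wellington \cite{Well} developed the parallel theory for clusters. Smooth minimizers have been constructed for plane boundaries in \cite{BSV}. A diffuse interface model was introduced in \cite{MNR2}; there the spanning condition remains active and produces a free boundary inside the film.

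\subsection{Soap films with electric double layers}
Fix a surface charge $\s>0$, let $\de>0$ be the Debye length, and set
\[
V(u)=\cosh u-1\,,\qquad e_\de(u)=\frac{\de^2}2\,|\nabla u|^2+V(u)\,.
\]
The {\bf free energy of a charged film} is
\begin{equation}\label{energy}
\F_\de(E)=P(E)+\int_Eg+\sup_u\Big\{\s\,\de\int_{\Om\cap\pa^*E}u\,d\H^n-\int_Ee_\de(u)\Big\}\,,
\end{equation}
where $u$ ranges over bounded Lipschitz functions on $\cl(\Om)$. We study
\[
\psi_\de(\e)=\inf\big\{\F_\de(E):E\in\E(\e)\big\}\,.
\]

The last term in \eqref{energy} is the standard Poisson--Boltzmann free energy of a symmetric electrolyte at constant surface charge, with the field outside the liquid neglected. The way $\de$ enters is a choice of units. The potential $u$ is measured in thermal voltages, and the unit of length is the surface tension divided by the osmotic pressure of the ions. For a millimolar aqueous solution, $\de$ is of order $10^{-3}$. We neglect van der Waals forces and, as in \cite{KMS1}, adhesion to $W$.

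\begin{theorem}[Existence, smoothness and positive thickness]\label{t:main}
For every $\e\in(0,|\Om|)$ there are positive constants $\de_0$, $c$ and $C$, depending on $\Om$, $\C$, $g$, $\s$ and $\e$, with the following property. If $\de\le\de_0$, then $\psi_\de(\e)$ is attained and
\begin{equation}\label{energy rate}
\psi_0(\e)\le\psi_\de(\e)\le\psi_0(\e)+C\,\de\,.
\end{equation}
Moreover, every minimizer is equivalent to a bounded open set $E$ such that:

\medskip

\noindent (i) $\Sigma=\Om\cap\pa E$ is a smooth embedded hypersurface, which is of class $C^{1,\alpha}$ up to $\pa\Om$ for some $\alpha=\alpha(n)$ and meets $\pa\Om$ orthogonally;

\medskip

\noindent (ii) the core $\{x\in\Om:d(x,\Om\setminus E)\ge c\,\de\}$ of $E$ is spanning;

\medskip

\noindent (iii) the supremum in \eqref{energy} is attained by a function $u\in C^{1,\alpha}(\cl(E))$, and there is $\la\in[-C,C]$ such that
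\begin{equation}\label{system}
\left\{
\begin{aligned}
&\de^2\Delta u=\sinh u&&\mbox{in $E$}\,,\\
&\de\,\pa_\nu u=\s\,1_\Sigma&&\mbox{$\H^n$-a.e. on $\pa E$}\,,\\
&(1+\s\,\de\,u)\,H=\la-g+e_\de(u)-\s^2&&\mbox{on $\Sigma$}\,,
\end{aligned}\right.
\end{equation}
where $\nu$ is the outer normal and $H$ is the mean curvature, positive for balls;

\medskip

\noindent (iv) $\F_\de(E)\le\F_\de(E')$ for every set of finite perimeter $E'\subset\Om$ with $|E'|=\e$ and $E\Delta E'\subset U_{c\de/2}(\Sigma)$.
\end{theorem}

\begin{remark}
The proof shows that, at a scale independent of $\de$, $\Sigma$ consists of at most two graphs. Their $C^{1,\alpha}$-norms are bounded independently of $\de$, and they lie at distance at least $c\,\de$ from each other; see Theorem \ref{t:key}. The class $\C$ does not appear in (iii) and (iv). Its only role is to select one among the stable equilibria of the free energy. The constant $\de_0$ is obtained in part by compactness and is not explicit.
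\end{remark}

\begin{remark}[Related free boundary problems]
Charged drops with Debye--H\"uckel screening have been studied by Muratov and Novaga \cite{MN}, and their partial regularity by De Philippis, Hirsch and Vescovo \cite{DHV}. There the charge lies in the bulk, and the potential solves a uniformly elliptic equation in the whole space. In \eqref{energy} the charge lies on the free boundary, and the equation holds only in $E$. The problem is therefore closer to compliance minimization with voids, for which see \cite{ChL} in the plane. A perimeter bound gives no control on $u$, and for fixed $\de$ the electrostatic term is unbounded along collapsing sequences.
\end{remark}

\subsection{The thin film limit and the minimal surfaces limit}
Define
\begin{equation}\label{Theta}
\Theta(p)=2\int_0^\s\frac{ds}{\sqrt{(1+p+s^2/2)^2-1}}\quad\mbox{if $p>0$}\,,\qquad\Theta(p)=\infty\quad\mbox{if $p\le0$}\,.
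\end{equation}
This is a decreasing homeomorphism from $[0,\infty)$ to $(0,\infty]$. Its inverse $\Pi$ is the classical disjoining pressure of a flat film, as a function of the thickness in Debye lengths.

\begin{theorem}[Thickness and weight of collapsed regions]\label{t:thin}
Fix $\e$, let $\de_j\to0^+$, and let $E_j$ be minimizers of $\psi_{\de_j}(\e)$ contained in a fixed ball.\footnote{If $\Om$ is unbounded this can always be arranged by translating droplets that are far from $W$; see section \ref{s:main}.} Up to a subsequence, $\la_j\to\la$, $E_j\to E$ in $L^1$ with $E$ open, and $\cl(\Sigma_j)\to K$ in the Hausdorff distance. Moreover:

\medskip

\noindent (i) $\Om\cap(K\cup E)$ is spanning, $K_0=\Om\cap K\setminus\cl(E)$ is a smooth minimal hypersurface, and
\[
\H^n\mres\Sigma_j\weakstar\H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\setminus\pa^*E)\,,\quad P(E)+2\,\H^n(K\setminus\pa^*E)+\int_Eg=\psi_0(\e)\,;
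\]

\noindent (ii) if $\theta_j(x)$ is the length of the intersection of $E_j$ with a short segment normal to $K_0$ and centered at $x$, then
\begin{equation}\label{thickness law}
\frac{\theta_j(x_j)}{\de_j}\to\Theta\big(g(x)-\la\big)\qquad\mbox{whenever $x_j,x\in K_0$ and $x_j\to x$}\,;
\end{equation}

\noindent (iii) if $X$ is a smooth vector field with compact support in $\{x\in\Om\setminus\cl(E):g(x)>\la\}$, and $X$ is normal to $K_0$ along $K_0$, then
\begin{equation}\label{weight law}
\lim_{j\to\infty}\frac1{\de_j}\int_{\Sigma_j}H_j\,X\cdot\nu_j\,d\H^n=-\int_{K_0}\Theta(g-\la)\,X\cdot\nabla g\,d\H^n\,.
\end{equation}
\end{theorem}

\begin{remark}
The smoothness of $K_0$ is what one expects from \cite{KMS3,MNR1}, and the new information is in (ii) and (iii). Formula \eqref{thickness law} is Derjaguin's law: the disjoining pressure equals the suction $g-\la$ of the bulk liquid. When $g=0$ and $\la<0$, it says that all collapsed regions have the same thickness $\de\,\Theta(-\la)$ to leading order. Formula \eqref{weight law} says that the mean curvature of the film carries its weight. It is a weak form of the equation for soap films with gravity that was derived formally in \cite{MSS}, with the thickness now determined by the model.
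\end{remark}

The last result returns to Plateau's problem. Since many observed films are not global minimizers, we also consider the covering space model of Brakke \cite{Brakke}. Let $\Om$ be bounded and let $\pi:M\to\cl(\Om)$ be a finite covering. A {\bf fundamental set} is a set of finite perimeter in $M$ that meets almost every fiber exactly once. We call $S=\pi(\pa^*A_*)$ an {\bf isolated local minimizer} if $A_*$ is a fundamental set and, for some $\beta>0$, every other fundamental set $A$ with $|A\Delta A_*|\le\beta$ has strictly larger perimeter.

\begin{theorem}[Singular soap films as limits of smooth equilibria]\label{t:dry}
In each of the following cases there is a positive function $\de_1$ such that, if $\e_j\to0^+$ and $\de_j\le\de_1(\e_j)$, then
\begin{equation}\label{dry limit}
\H^n\mres(\Om\cap\pa E_j)\weakstar2\,\H^n\mres S\qquad\mbox{as Radon measures in $\Om$}\,.
\end{equation}

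\noindent (i) The $E_j$ are arbitrary minimizers of $\psi_{\de_j}(\e_j)$. In this case \eqref{dry limit} holds along a subsequence, for some minimizer $S$ of $\ell$.

\medskip

\noindent (ii) $S$ is any given isolated local minimizer. In this case, for $j$ large, the $E_j$ are suitable open sets of volume $\e_j$ with properties (i), (iii) and (iv) of Theorem \ref{t:main}.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{t:main}}
The difficulty is circular. To prove that $\pa E$ is regular one needs bounds on $u$ and $\nabla u$, and to bound these one needs a regular domain with a definite thickness. We break the circle by minimizing a {\it smaller} energy, and then showing that the two energies agree at the minimizers.

\medskip

\noindent {\bf Step one (truncation and lifting):} We restrict the supremum in \eqref{energy} to potentials with $0\le u\le m$ and $\de\,|\nabla u|\le3\s$. We also lift the air $\Om\setminus E$ to a covering space, in the spirit of \cite{Brakke}, so that spanning is encoded in the injectivity of the projection. The covering depends on $E$ and may be infinite. We therefore use Ekeland's principle in place of compactness, in the manner of the selection principle of \cite{CL}.

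\medskip

\noindent {\bf Step two (uniform regularity):} Each sheet of the lifted air is an almost minimizer of the perimeter, uniformly in $\de$. The corresponding fact for uncharged films was discovered in \cite{MNR1}; see also \cite{Well}. At this stage two sheets may still touch.

\medskip

\noindent {\bf Step three (exclusion of collapsing):} Where the gap between two sheets is below $\eta\,\de$, every optimal truncated potential is large. This makes the gap strictly superharmonic, up to a small error, and a minimum principle shows that it is at least $\eta\,\de/2$. The essential point is that $\eta$ {\it does not depend on $m$}.

\medskip

\noindent {\bf Step four (removal of the truncation):} At scale $\de$ the liquid now resembles a slab of definite width, a half-space, or the whole space. Its true potential is therefore bounded in terms of $\eta$ and $\s$ alone. Choosing $m$ after $\eta$ makes the truncation inactive.

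\medskip

\noindent {\bf Organization of the paper:} Section \ref{s:notation} fixes notation and states the known results we use. The four steps occupy sections \ref{s:cover} to \ref{s:potential}, and Theorem \ref{t:main} is deduced in section \ref{s:main}. Theorems \ref{t:thin} and \ref{t:dry} are proved in sections \ref{s:thin} and \ref{s:dry}.

\section{Notation and terminology}\label{s:notation}

We follow \cite{AFP,Maggi} for sets of finite perimeter, and identify sets that differ by a null set. Balls $B_r(x)$ in $\cl(\Om)$ and in its coverings are geodesic, while balls in coordinates are Euclidean. The volume of the unit ball of $\R^n$ is $\omega_n$.

\medskip

\noindent {\bf Charts and reflections:} Let $x\in\cl(\Om)$ and $d_x=\dist(x,\pa\Om)$. A {\bf chart at $x$} parametrizes a neighborhood of $x$ in $\cl(\Om)$ by $\{|y|<r,\ y_1\ge-d_x\}$. It sends $0$ to $x$, and the pulled back metric $\gamma$ satisfies $\gamma(0)=\Id$. We use only two kinds of charts. The first are rigid motions, with $r\le d_x$. The second, used near $\pa\Om$, are Fermi coordinates: $y_1+d_x$ is the distance from $\pa\Om$, and the other coordinates are constant along the normals to $\pa\Om$. Every point has a chart of a fixed radius $r_0$, with uniform smooth bounds. In a Fermi chart we extend sets, functions and $\gamma$ by even reflection across $\{y_1=-d_x\}$. The extended metric is Lipschitz.

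\medskip

\noindent {\bf Almost minimizers:} We use the following form of the regularity theory of \cite{Tam}; see \cite{Simmons} for variable coefficients. The estimates are uniform because, for $n\le6$, every blow-up limit is a half-space, so that the excess is small at a definite scale.

\begin{theorem}\label{t:almost}
Let $\gamma$ be a metric on $B_{r_0}\subset\R^{n+1}$ with $\frac12\le\gamma\le2$ and Lipschitz constant at most $C_*$. Let $G$ be a set of finite perimeter such that
\[
P_\gamma(G;B_r(y))\le P_\gamma(G';B_r(y))+C_*\,r^{n+1}\qquad\mbox{whenever $G\Delta G'\cc B_r(y)\subset B_{r_0}$}\,.
\]
Then $G$ has an open representative which, in $B_{r_1}(y)$ for every $y\in\pa G\cap B_{r_0/2}$, is the subgraph over $T_y\pa G$ of a function with $C^{1,\alpha}$-norm at most $C$. Here $\alpha=\alpha(n)\in(0,1)$, while $r_1$ and $C$ depend only on $n$, $r_0$ and $C_*$.
\end{theorem}

\noindent {\bf Plateau minimizers and Minkowski content:} By \cite{DLGM}, $\ell$ has a rectifiable minimizer $S$ with $\H^n(S\cap B_r(x))\ge\omega_nr^n$ whenever $x\in S$ and $B_r(x)\subset\Om$. In particular $S$ is bounded. By \cite[Theorem 2.104]{AFP}, these properties imply that $|U_t(Z)|/2t\to\H^n(Z)$ as $t\to0^+$ for every compact $Z\subset S$. As in \cite{KMS1}, this gives
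\begin{equation}\label{upper bound}
\psi_0(\e)<\infty\quad\mbox{for every $\e$}\,,\qquad\limsup_{\e\to0^+}\psi_0(\e)\le2\,\ell\,.
\end{equation}
Indeed, let $\Om_s=\{x\in\Om:d_x>s\}$ and $Z=S\cap\cl(\Om_s)$. The coarea formula gives $t_i\to0^+$ with $\limsup_iP(U_{t_i}(Z))\le2\ell$. Take a diffeomorphism $\Phi_s:\cl(\Om_s)\to\cl(\Om)$ homotopic to the inclusion, with Lipschitz constant tending to $1$ as $s\to0^+$. The sets $\Phi_s(\Om_s\cap U_{t_i}(Z))$ have vanishing volume and contain neighborhoods of the spanning set $\Phi_s(S\cap\Om_s)$. We bring their volume up to $\e$ by adding the intersection of $\Om$ with a ball, whose radius is ${\rm O}(\e^{1/(n+1)})$ when $\e$ is small.

\section{Covering spaces and the truncated energy}\label{s:cover}

Let $\pi:M\to\cl(\Om)$ be a covering with at most countably many sheets, not necessarily connected, and give $M$ the pulled back metric. We call $M$ {\bf $\C$-free} if no loop of $\C$ has a closed lift. A measurable set $A\subset M$ is {\bf simple} if it meets almost every fiber at most once. We set
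\[
E_A=\Om\setminus\pi(A)\,,\qquad\mu_A=\pi_\sharp|D1_A|\,,\qquad P(A)=\mu_A(\Om)\,,
\]
where $|D1_A|$ is computed in the interior of $M$. Over a simply connected open set, $A$ is described by the projections of its intersections with the sheets of $M$. We call these projections the {\bf pieces} of $A$. The pieces of a simple set are disjoint, and thus $P(E_A)\le P(A)$. We always assume $|E_A|<\infty$.

\begin{lemma}[Lifting]\label{l:lift}
For every $E\in\E(\e)$ there are a $\C$-free covering $M$ and a simple set $A\subset M$ with $E_A=E$ and $\mu_A=\H^n\mres(\Om\cap\pa^*E)$.
\end{lemma}

\begin{proof}
Let $S$ and $t$ be as in \eqref{class}, and let $O_k$ be the components of $\Om\setminus S$. Let $M_k$ be the connected covering associated with the image of $\pi_1(O_k)$ in $\pi_1(\Om)=\pi_1(\cl(\Om))$. The inclusion of $O_k$ lifts to a section $s_k:O_k\to M_k$. A loop with a closed lift to $M_k$ is homotopic to a loop in $O_k$, which can be taken smooth and embedded because $n\ge2$. Since $S$ is spanning, $M=\bigsqcup_kM_k$ is $\C$-free.

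Set $A=\bigcup_ks_k(O_k\setminus E)$. The set $s_k(O_k\setminus U_t(S))$ is closed in the interior of $M_k$ and is contained in the open set $s_k(O_k)$. Hence $|D1_A|$ is concentrated on $\bigcup_ks_k(O_k)$, where $\pi$ is an injective local isometry. The formula for $\mu_A$ follows.
\end{proof}

Set $L=3\,\s$. Given $m>0$, let $\U$ be the set of functions $u:\cl(\Om)\to[0,m]$ that are $(L/\de)$-Lipschitz with respect to $d$. The {\bf truncated energy} of a simple set is
\[
\T(A)=\sup_{u\in\U}\G(A,u)\,,\qquad\G(A,u)=\int(1+\s\,\de\,u)\,d\mu_A+\int_{E_A}\big(g-e_\de(u)\big)\,.
\]
When $P(A)<\infty$ the supremum is attained, by the Ascoli--Arzel\`a theorem and the convexity of $e_\de$. Each $\G(\cdot,u)$ is lower semicontinuous for the distance $|A\Delta A'|$, and therefore so is $\T$. We also have
\begin{equation}\label{T bounds}
P(A)\le\T(A)-\int_{E_A}g\le(1+\s\,\de\,m)\,P(A)\,,
\end{equation}
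\begin{equation}\label{T below F}
\T(A)\le\F_\de(E_A)\qquad\mbox{if $\mu_A=\H^n\mres(\Om\cap\pa^*E_A)$}\,.
\end{equation}
The next lemma is a version of Almgren's volume-fixing variations. It is important that its constants do not depend on $m$.

\begin{lemma}[Volume-fixing variations]\label{l:volume}
Given $\e\in(0,|\Om|)$ and $T_0\in\R$, there are $\Lambda_0,v>0$, independent of $\de$, $m$ and $M$, with the following property. If $\s\de m\le1$, and $A\subset M$ is simple with $\T(A)\le T_0$ and $\big||E_A|-\e\big|\le v$, then there is a simple set $A'\subset M$ with $|E_{A'}|=\e$ and
\[
\max\big\{\T(A')-\T(A),\,|A\Delta A'|\big\}\le\Lambda_0\,\big||E_A|-\e\big|\,.
\]
\end{lemma}

\begin{proof}
For $v$ small, $E=E_A$ has bounded perimeter by \eqref{T bounds}, and its volume lies in a compact subinterval of $(0,|\Om|)$. We claim that there is $X\in C_c^\infty(\Om;\R^{n+1})$ with $\int_E\Div X\ge1$ and $\|X\|_{C^2}\le C$, where $C$ is uniform over such sets.

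Otherwise, take sets $E_j$ for which this fails with $C=j$. By the relative isoperimetric inequality, each $E_j$ has a definite volume in some unit cube. If these cubes stay bounded, a subsequence of $E_j$ converges locally to a set $E$ with $0<|E|<|\Om|$. As $\Om$ is connected, some $X\in C_c^\infty(\Om;\R^{n+1})$ has $\int_E\Div X=2$, a contradiction. If the cubes diverge, we translate them to the origin and argue in the same way in $\R^{n+1}$.

Let $\phi_t$ be the flow of $X$. Then $|\phi_t(E)|=\e$ for some $|t|\le2\big||E|-\e\big|$. The image $A'$ of $A$ under the lifted flow is simple, and $|A\Delta A'|\le C|t|P(A)$. Given $u\in\U$, set $u'=(1-C'|t|)\,u\circ\phi_t$. Since $V(su)\le sV(u)$ for $s\in[0,1]$, if $C'$ is large and $v$ is small we have $u'\in\U$ and $\int_Ee_\de(u')\le\int_{\phi_t(E)}e_\de(u)$. Using $\s\de m\le1$ in the surface term, we conclude that $\G(A',u)\le\G(A,u')+C|t|\le\T(A)+C|t|$.
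\end{proof}

We say that a simple set $A\subset M$ with $P(A)<\infty$ is {\bf $(\Lambda,v)$-minimal} if
\begin{equation}\label{minimal}
\T(A)\le\T(A')+\Lambda\,|A\Delta A'|\qquad\mbox{for every simple $A'\subset M$ with $|A\Delta A'|\le v$}\,.
\end{equation}
Given $\Lambda$, we choose $m_1>0$, then $\eta>0$, and then $m$, so that
\begin{align}
\label{m1}&V(m_1)=\|g\|_\infty+\Lambda+8\,\s L+2\,,\\
\label{eta}&3L\,\eta\le1\,,\qquad48\,\big(16(m_1+2)\big)^n\,\big(\tfrac12L^2+V(m_1+2)\big)\,\eta<\s\,,\\
\label{m}&m\ge m_1+2\,,\qquad V(m)\ge\Pi(\eta/4)+\tfrac12\s^2+1\,.
\end{align}
We write $y=(z,t)\in\R^n\times\R$ in charts, and denote by $J(z,f,\nabla f)\,dz$ the area element of the graph of $f$. We fix $\tau=\tau(n)$ so small that, if $|\gamma-\Id|\le\tau$ and $|p|\le2\tau$, then $J(z,t,p)$, the eigenvalues of $J_{pp}$, the volume density, and the distortion of lengths all lie between $9/10$ and $11/10$. We also require $\tau\le1/100$.

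\begin{theorem}[Structure of $(\Lambda,v)$-minimal sets]\label{t:key}
Given $\Lambda$ and $v$, fix $\eta$ and $m$ as above. There are $\rho,C_0,\de_0>0$, depending only on $\Om$, $g$, $\s$, $\Lambda$ and $v$, with the following property. If $\de\le\de_0$, then every $(\Lambda,v)$-minimal set has a relatively open representative $A\subset M$ such that:

\medskip

\noindent (a) Each $x\in\pi(\pa A)$ has a chart containing the cylinder
\[
Q=D\times(-\rho,\rho)\,,\qquad D=\{|z|<\rho,\ z_1\ge-d_x\}\,,
\]
with $|\gamma-\Id|\le\tau$. In $Q$ the only pieces of $A$ are $\{t<f_-(z)\}$ and the possibly empty set $\{t>f_+(z)\}$, and they lie on different sheets. The functions $f_-\le f_+$ satisfy
\[
f_-(0)=0\,,\quad|\nabla f_\pm|\le\tau\,,\quad[\nabla f_\pm]_{C^\alpha(D)}\le C_0\,,\quad\pa_1f_\pm=0\ \mbox{ on $\{z_1=-d_x\}$}\,.
\]

\noindent (b) In each such chart $f_+-f_-\ge\eta\,\de/2$. The map $\pi$ is injective on the open $(\eta\de/8)$-neighborhood of $A$. If $M$ is $\C$-free, then $\{x\in\Om:d(x,\pi(A))\ge\eta\de/8\}$ is spanning.

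\medskip

\noindent (c) $\T(A)=\F_\de(E_A)$.
\end{theorem}

The three parts are proved in the next three sections, where $C$ denotes constants with the same dependence as $C_0$.

\section{Uniform regularity of the lifted air}\label{s:regularity}

\begin{proof}[Proof of Theorem \ref{t:key}-(a)]
{\it Step one:} Let $B$ be a ball in $M$ of small radius $r$, possibly meeting $\pa M$. We show that
\begin{equation}\label{almost}
P(A;B)\le P(A^*;B)+C\,r^{n+1}\qquad\mbox{whenever $A\Delta A^*\cc B$}\,.
\end{equation}
The set $A^*$ need not be simple, and we first repair this. Over a chart containing $\pi(B)$, let $A_0,A_1,\dots$ be the pieces of $A$, where $A_0$ is the one that $A^*$ replaces with a set $A_0^*$. Define a simple set $A'$ by giving it the pieces
\[
A_0'=A_0^*\setminus\bigcup_{i\ge1}A_i\,,\qquad A_i'=A_i\setminus A_0^*\quad(i\ge1)\,.
\]
Then $|A\Delta A'|=|A\Delta A^*|$. The submodularity of perimeter, applied to a set $Y$ and to the complement of a set $Z$, gives the inequality between measures
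\[
|D1_{Y\setminus Z}|+|D1_{Z\setminus Y}|\le|D1_Y|+|D1_Z|\,.
\]
We apply it with $Y=A_0^*\setminus(A_1\cup\dots\cup A_{i-1})$ and $Z=A_i$, so that $Z\setminus Y=A_i'$. Summing over $i$ and using lower semicontinuity, we find $\mu_{A'}\le\pi_\sharp|D1_{A^*}|$.

Let $u$ maximize $\G(A',\cdot)$ and set $w=1+\s\de\,u\circ\pi$. By \eqref{minimal}, $\G(A,u)\le\G(A',u)+\Lambda|A\Delta A^*|$. Since $e_\de(u)\le L^2/2+V(m)$, it follows that
\[
\int_Bw\,d|D1_A|\le\int_Bw\,d|D1_{A^*}|+C\,r^{n+1}\,.
\]
The weight $w$ is at least $1$ and is $\s L$-Lipschitz. Therefore $P(A;B)\le(1+Cr)P(A^*;B)+Cr^{n+1}$. Removing balls from $A$ in this inequality gives $P(A;B)\le Cr^n$, and \eqref{almost} follows.

\medskip

\noindent {\it Step two:} After decreasing $r_0$, every piece of $A$ in a chart satisfies the hypothesis of Theorem \ref{t:almost}. In a Fermi chart this refers to the reflected piece. Indeed, the latter has no perimeter on the mirror, and each half of a competitor for it is a competitor in \eqref{almost}.

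Take a chart at $x\in\pi(\pa A)$ and a piece with $0$ on its boundary. Let $\nu$ be the outer normal of this piece at $0$, and let $\rho$ be small. Any other piece that meets $B_{4\rho}$ has a boundary point there, since it is disjoint from the first. Hence, in $B_{\sqrt\rho}$, each piece that meets $B_{4\rho}$ agrees with a half-space through $0$ outside a slab of width ${\rm o}(\sqrt\rho)$, and its normal oscillates by ${\rm o}(1)$, uniformly as $\rho\to0^+$. The pieces are disjoint, so any two of their normals are opposite up to ${\rm o}(1)$. There are thus at most two of them.

If $d_x\ge2\rho$, we pass to Euclidean coordinates with $\nu$ vertical. If $d_x<2\rho$, the symmetry of the reflected piece and the H\"older continuity of its normal give $|\nu\cdot e_1|\le C\rho^\alpha$. We can then choose a vertical direction that is orthogonal to $e_1$ and close to $\nu$. In both cases the pieces have the stated form, and $\pa_1f_\pm=0$ on the mirror by symmetry. If no second piece meets $Q$, we set $f_+=\rho$.
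\end{proof}

\section{A minimum principle and exclusion of collapsing}\label{s:gap}

The following lemma will also be used to prove \eqref{thickness law}. Its test functions need not vanish on $\{z_1=-d_0\}$.

\begin{lemma}\label{l:barrier}
Let $D=\{z\in\R^n:|z|<\rho,\ z_1\ge-d_0\}$ with $d_0\ge0$, and let $b>0$. Let $\ba$ be a field of symmetric matrices with $\frac12\le\ba\le2$ and $[\ba]_{C^\alpha(D)}\le C_1$. There is $s_0=s_0(n,\alpha,\rho,b,C_1)>0$ with the following property. Assume that $q\ge-s_0$ is Lipschitz on $D$, that $\kappa\ge0$, and that
\begin{equation}\label{super}
\int_D\ba\nabla q\cdot\nabla\zeta\ge b\int_D\zeta-\kappa\int_D|\nabla\zeta|
\end{equation}
for every Lipschitz $\zeta\ge0$ with compact support in $D\cap\{q\le0\}$. Then $q(0)\ge-C(n)\,\kappa^2/b$.
\end{lemma}

\begin{proof}
Suppose that $q(z_0)=-s$ with $s>C(n)\kappa^2/b$. Set $r=\sqrt{8ns/b}$ and assume that $|z_0|+r<\rho$. We claim that $q\le-2s$ somewhere on $D\cap\pa B_r(z_0)$.

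If not, the function
\[
\chi(z)=-\frac b{2n}\,\ba(z_0)^{-1}(z-z_0)\cdot(z-z_0)
\]
satisfies $\chi\le-2s<q$ on $D\cap\pa B_r(z_0)$. For $k\ge0$, the function $\zeta_k=(\chi-q-k)_+1_{B_r(z_0)}$ is then admissible in \eqref{super}. The field $z-z_0$ has non-negative outer flux through $\{z_1=-d_0\}$, so
\[
\int_D\ba(z_0)\nabla\chi\cdot\nabla\zeta_k=-\frac bn\int_D(z-z_0)\cdot\nabla\zeta_k\le b\int_D\zeta_k\,.
\]
Subtracting \eqref{super} and setting $\kappa'=\kappa+2C_1b\,r^{1+\alpha}$, we obtain $\frac12\int|\nabla\zeta_k|^2\le\kappa'\int|\nabla\zeta_k|$. Hence $\int|\nabla\zeta_k|\le2\kappa'\,|\{\zeta_k>0\}|$. By the Sobolev inequality in a half-space, $\varphi(k)=\int\zeta_k$ satisfies
\[
\varphi(k)\le C(n)\,\kappa'\,|\{\zeta_k>0\}|^{1+1/n}=C(n)\,\kappa'\,(-\varphi'(k))^{1+1/n}\,.
\]
Integrating this inequality gives $\sup\zeta_0\le C(n)\,\kappa'\,r$. Since $\zeta_0(z_0)=s$, we find
\[
s\le C(n)\,\big(\kappa\sqrt{s/b}+C_1\,r^\alpha s\big)\,.
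\]
This is false if $s_0$ is small and the constant in the statement is large, which proves the claim.

If the conclusion of the lemma failed, we could iterate the claim starting from $0$. The values of $s$ at least double at each step and never exceed $s_0$. The radii therefore add up to at most $C(n)\sqrt{s_0/b}<\rho$, and the iteration never stops. This contradicts $q\ge-s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}-(b)]
In a chart as in (a), set
\[
h=f_+-f_-\,,\qquad Z=\{z\in D:|z|\le\rho/2,\ h(z)\le\eta\,\de\}\,.
\]
The even extension of $h$ is non-negative and uniformly $C^{1,\alpha}$. Expanding it at distance $\de^{1/(1+\alpha)}$ gives $|\nabla h|\le C\de^{\alpha/(1+\alpha)}$ on $Z$. Let $R=(m_1+2)/L$. For $\de_0$ small, it follows that
\begin{equation}\label{thin nearby}
h\le2\,\eta\,\de\qquad\mbox{within distance $2R\,\de$ of $Z$}\,.
\end{equation}
Fix a Lipschitz function $\zeta\ge0$ supported in $Z$. For small $s>0$, let $A_s\subset A$ be obtained by replacing $f_\pm$ with $f_\pm\pm s\zeta$, and let $u_s$ maximize $\G(A_s,\cdot)$ in $\U$.

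\medskip

\noindent {\it Step one:} We show that $u_s\ge m_1$ on $\pi(A\setminus A_s)$. Let $y=(z,f_-(z))$ with $z\in Z$. By (a) and \eqref{thin nearby}, if $s$ is small then
\[
\mu_{A_s}\big(B_{\de/4L}(y)\big)\ge\frac{\omega_n}4\Big(\frac\de{8L}\Big)^n\,,\qquad|E_{A_s}\cap B_{R\de}(y)|\le6\,\omega_n(2R)^n\,\eta\,\de^{n+1}\,.
\]
Suppose that $u_s(y)<m_1+1$, and consider
\[
u'=\max\big\{u_s,\ u_s(y)+1-L\,d(y,\cdot)/\de\big\}\in\U\,.
\]
We have $u'\ge u_s+1/2$ in $B_{\de/4L}(y)$ and $u'=u_s$ outside $B_{R\de}(y)$. Moreover, $e_\de(u')\le L^2/2+V(m_1+2)$ where $u'\ne u_s$. By \eqref{eta}, the gain in the surface term exceeds the loss in the bulk term. Thus $\G(A_s,u')>\G(A_s,u_s)$, which is impossible. Hence $u_s(y)\ge m_1+1$. Every point of $\pi(A\setminus A_s)$ lies within distance $3\eta\de\le\de/L$ of such a point $y$, and the claim follows.

\medskip

\noindent {\it Step two:} Let $w_s=1+\s\de\,u_s$. By \eqref{minimal}, $\G(A,u_s)\le\G(A_s,u_s)+\Lambda|A\setminus A_s|$. Together with step one, \eqref{m1} and $|A\setminus A_s|\ge s\int\zeta$, this gives
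\[
\int w_s\,d\mu_{A_s}-\int w_s\,d\mu_A\ge(8\,\s L+2)\,s\int_D\zeta\,.
\]
We write the left-hand side as an integral over $D$. Since $w_s$ is $\s L$-Lipschitz, moving the points where it is evaluated contributes at most $8\s L\,s\int\zeta$. Since $|w_s-1|\le\s m\de$, the rest is at most $P(A_s)-P(A)+C\de\,s\int(\zeta+|\nabla\zeta|)$. Dividing by $s$ and letting $s\to0^+$, we obtain
\[
\int_D(J_p^+-J_p^-)\cdot\nabla\zeta+(J_t^+-J_t^-)\,\zeta\ge2\int_D\zeta-C\de\int_D(\zeta+|\nabla\zeta|)\,,
\]
where the superscripts denote evaluation at $(z,f_\pm,\nabla f_\pm)$. On $Z$ we have $|J_t^+-J_t^-|\le C\de^{\alpha/(1+\alpha)}$ and
\[
|J_p^+-J_p^--\ba\nabla h|\le C\de\,,\qquad\mbox{where}\quad\ba=\int_0^1J_{pp}(z,f_-,\nabla f_-+\xi\,\nabla h)\,d\xi\,.
\]
For $\de_0$ small, $q=h-\eta\de$ therefore satisfies \eqref{super} with $b=1$ and $\kappa=C\de$. Lemma \ref{l:barrier}, centered at any $z\in D$ with $|z|<\rho/4$, yields
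\[
h(z)\ge\eta\,\de-C\de^2\ge\eta\,\de/2\,.
\]
We replace $\rho$ with $\rho/4$.

\medskip

\noindent {\it Step three:} Suppose that two points of one fiber lie within distance $\eta\de/8$ of $A$. Then two different pieces are closer than $\eta\de/4$ in some chart, which contradicts step two. Hence $\pi$ is a homeomorphism from the $(\eta\de/8)$-neighborhood of $A$ onto that of $\pi(A)$. Every loop in the latter has a closed lift, and so cannot belong to $\C$ when $M$ is $\C$-free.
\end{proof}

\section{Estimates for the potential and removal of the truncation}\label{s:potential}

By (a) and (b), $E_A$ is equivalent to the open set $E=\Om\setminus\pi(\cl(A))$, which is $\{f_-<t<f_+\}$ in each chart. With $\Sigma=\Om\cap\pa E$ we have $\mu_A=\H^n\mres\Sigma$. Since $\Sigma$ has finite area and a definite area in each chart, it is bounded. Since $|E|<\infty$, so is $E$.

We first recall the classical flat solutions of
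\begin{equation}\label{flat problem}
\Delta U=\sinh U\quad\mbox{in $G$}\,,\qquad\pa_\nu U=\s\quad\mbox{on $\pa G$}\,.
\end{equation}
If $G$ is a slab of width $\theta$, there is a positive solution, depending only on the normal variable and even in it, with
\begin{equation}\label{profile}
|\nabla U|\le\s\,,\qquad V(U)=\Pi(\theta)+\tfrac12\,|\nabla U|^2\,.
\end{equation}
Indeed, the positive even solution of $U''=\sinh U$ with $V(U(0))=p$ satisfies $\cosh U=1+p+(U')^2/2$. Using $s=U'$ as a variable, we see that it reaches slope $\s$ at distance $\Theta(p)/2$ from $0$. If $G$ is a half-space, the decaying solution satisfies \eqref{profile} with $\theta=\infty$. The same is true of $U=0$ when $G=\R^{n+1}$.

These are the only solutions that are bounded in $C^1$. To see this, let $q$ be the difference of two solutions and test its equation with $q\,e^{-|y|}$. We obtain $\int_G(|\nabla q|^2+q^2)e^{-|y|}\le\int_G|q||\nabla q|e^{-|y|}$, and thus $q=0$.

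\begin{proposition}\label{p:potential}
Let $E$ be as above. The first two equations of \eqref{system} have a non-negative weak solution $u$, and the $C^{1,\alpha}$-norm of $u(\de\,\cdot)$ on $\cl(E/\de)$ is at most $C$. Any bounded Lipschitz extension of $u$ attains the supremum in \eqref{energy}.

Let $\de_j\to0^+$, let $E_j$ and $u_j$ be as above with fixed $\Lambda$ and $v$, and let $x_j\in\cl(E_j)$. Dilate by $1/\de_j$ the (reflected) charts at $x_j$. Then, up to a subsequence, the $E_j$ converge locally in $C^1$ to a set $G$ which is $\R^{n+1}$, a half-space, or a slab of width $\theta\ge\eta/4$. The $u_j$ converge to the flat solution in $G$, locally in $C^1$ up to the boundary.
\end{proposition}

\begin{proof}
We dilate by $1/\de$. By (a) and (b), in reflected charts $E$ becomes a $C^{1,\alpha}$-domain at scale $\eta/8$, with uniform constants. In particular, $\int_\Sigma|\varphi|\le C\int_E(|\varphi|+|\nabla\varphi|)$ for $\varphi\in W^{1,1}(E)$.

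For $k>0$, extend $\sinh$ from $[-k,k]$ to $\R$ with slope $1$. The corresponding Neumann problem has a solution $u\in H^1(E)$ by convex minimization, and testing with its negative part shows that $u\ge0$. Testing with $u\,\omega$, where $\omega=e^{-|y-y_0|}$, gives
\[
\int_E(|\nabla u|^2+u^2)\,\omega\le\int_Eu\,|\nabla u|\,\omega+C\int_E(u+|\nabla u|)\,\omega\,.
\]
Thus $u$ is bounded in $H^1$ on unit balls, uniformly in $y_0$ and $k$.

We now apply, in reflected charts, two standard local estimates for conormal problems with H\"older coefficients on $C^{1,\alpha}$-domains \cite[Chapter 5]{Lieb}. First, a non-negative subsolution with bounded conormal data is locally bounded in terms of its $L^2$-norm. This gives $u\le C$ independently of $k$, so that $u$ solves the original equation when $k$ is large. Second, a bounded solution with bounded right-hand side and $C^\alpha$ conormal data is bounded in $C^{1,\alpha}$. This gives the stated estimate. The functional in \eqref{energy} is concave, so its critical point $u$ is a maximizer.

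Along a sequence, the dilated metrics converge to $\Id$ and the dilated graphs converge to hyperplanes or leave every compact set. If two hyperplanes arise, they are parallel and at distance at least $\eta/4$ by (b). Any limit of the $u_j$ solves \eqref{flat problem} and is bounded in $C^1$, so it is the flat solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:key}-(c)]
Arguing by contradiction with Proposition \ref{p:potential}, \eqref{profile} and \eqref{m}, we see that for $\de_0$ small
\[
0\le u\le m\,,\qquad\de\,|\nabla u|\le\tfrac32\,\s\qquad\mbox{in $E$}\,.
\]
We claim that $|u(x)-u(x')|\le L\,d(x,x')/\de$ for $x,x'\in E$. This is clear if $d(x,x')\ge m\de/L$, or if a shortest path from $x$ to $x'$ stays in $\cl(E)$. Otherwise both points lie near the center of a chart as in (a). Projecting the segment between them vertically onto $\{f_-\le t\le f_+\}$ gives a path in $\cl(E)$ of length at most $2\,d(x,x')$, and the claim follows.

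By McShane's theorem and truncation, $u$ extends to an element of $\U$. Hence $\T(A)\ge\G(A,u)=\F_\de(E)$. The reverse inequality is \eqref{T below F}.
\end{proof}

\section{Existence of minimizers and conclusion of the proof of Theorem \ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $T_0=\psi_0(\e)+1$, take $\Lambda_0$ and $v$ from Lemma \ref{l:volume}, and set $\Lambda=2\Lambda_0+1$. Fix $\eta$, $m$ and $\de_0$ as in Theorem \ref{t:key}, with $\s\de_0m\le1$, and let $c=\eta/8$.

\medskip

\noindent {\it Step one:} Let $T_*$ be the infimum of $\T(A)$ over all $\C$-free coverings and all simple sets with $|E_A|=\e$. We show that $T_*=\psi_\de(\e)$. By Lemma \ref{l:lift}, \eqref{T bounds} and \eqref{T below F}, after decreasing $\de_0$ we have
\[
T_*\le\psi_\de(\e)\,,\qquad T_*\le\psi_0(\e)+C\de<T_0\,.
\]
Take a competitor $A_0\subset M$ for $T_*$ with $\T(A_0)\le T_0$. The simple sets $A'\subset M$ with $|A'\Delta A_0|<\infty$ and $|E_{A'}|=\e$ form a complete metric space, on which $\T$ is lower semicontinuous and bounded from below. Ekeland's principle \cite{Eke} gives an element $A$ of this space such that $\T(A)\le\T(A_0)$ and $\T(A)\le\T(A')+|A\Delta A'|$ for every other element $A'$.

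The set $A$ is $(\Lambda,v)$-minimal. Indeed, in \eqref{minimal} we may assume $\T(A')\le T_0$, and then restore the volume by Lemma \ref{l:volume}. By Theorem \ref{t:key}, $E_A\in\E(\e)$ and $\F_\de(E_A)=\T(A)\le\T(A_0)$. Hence $T_*=\psi_\de(\e)$. This also proves \eqref{energy rate}, because the supremum in \eqref{energy} is non-negative.

\medskip

\noindent {\it Step two:} We prove existence. By step one there is a minimizing sequence $E_j$ made of sets as in Theorem \ref{t:key}. In particular $U_{c\de}(S_j)\subset E_j$ for some spanning sets $S_j$.

If $\Om$ is unbounded, we first confine the sequence. By (a) and the perimeter bound, $\Sigma_j$ is covered by a bounded number of balls of radius $\rho$. Since $|E_j|=\e$, every point of $E_j$ lies at bounded distance from $\Sigma_j\cup W$. After merging balls, we cover $E_j\cup W$ by a bounded number of closed balls with bounded radii and mutual distances at least $1$, one of which, $B^0$, contains $W$. A loop can be pushed off the other balls by a homotopy supported near them, so $S_j\cap B^0$ is spanning. We may therefore translate the other balls, with their content, into a fixed bounded region, keeping all mutual distances at least $1$. This does not change $\F_\de$, because $g=0$ and the supremum in \eqref{energy} splits over the balls. The size of the region does not depend on $\de$.

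Up to a subsequence, $E_j\to E$ in $L^1$ and $\cl(S_j)\to S$ in the Hausdorff distance. Then $S\cap\Om$ is spanning and $U_{c\de}(S\cap\Om)\subset E$, so that $E\in\E(\e)$. In \eqref{energy} it suffices to consider $u\ge0$, which exhibits $\F_\de$ as a supremum of lower semicontinuous functionals. Hence $E$ is a minimizer.

\medskip

\noindent {\it Step three:} Let $E$ be any minimizer, and let $A$ be its lift from Lemma \ref{l:lift}. By \eqref{T below F}, $\T(A)=T_*$. Lemma \ref{l:volume} then gives
\begin{equation}\label{penalized}
\T(A)\le\T(A')+\Lambda_0\,\big||E_{A'}|-\e\big|\qquad\mbox{for every simple $A'$ with $|A\Delta A'|\le v$}\,.
\end{equation}
Thus Theorem \ref{t:key} and Proposition \ref{p:potential} apply to $E$. They give (ii), the first two equations in \eqref{system}, and (i) with $C^{1,\alpha}$ in place of smooth. Property (iv) follows from (ii), since $E'$ contains the $(c\de/2)$-neighborhood of the core and so belongs to $\E(\e)$.

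\medskip

\noindent {\it Step four:} We deduce the last equation in \eqref{system} from \eqref{penalized}. Let $\phi_t$ be the flow of $X\in C_c^\infty(\Om;\R^{n+1})$. Let $I(t,q)$ be the right-hand side of \eqref{energy} for the set $\phi_t(E)$, with the supremum replaced by evaluation at $q\circ\phi_t^{-1}$. Since $V''\ge1$, $I(t,\cdot)$ is strongly concave in $H^1(E)$, uniformly for small $t$. Its differential at $u$ vanishes for $t=0$ and has norm ${\rm O}(t)$. Therefore $\F_\de(\phi_t(E))\le I(t,u)+{\rm O}(t^2)$. Applying \eqref{penalized} and \eqref{T below F} to the lifted flow, we find
\[
I(0,u)\le I(t,u)+\Lambda_0\,\big||\phi_t(E)|-\e\big|+{\rm O}(t^2)\,.
\]
Hence $|\pa_tI(0,u)|\le\Lambda_0|\int_E\Div X|$ for every $X$. By linearity, $\pa_tI(0,u)=\la\int_E\Div X$ for some $|\la|\le\Lambda_0$. In terms of the stress tensor $\mathbf S=\de^2\,\nabla u\otimes\nabla u-e_\de(u)\,\Id$, this reads
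\begin{equation}\label{inner}
\int_\Sigma(1+\s\de u)\,\Div^\Sigma X\,d\H^n+\int_E\Big(\big(\mathbf S+(g-\la)\,\Id\big):\nabla X+X\cdot\nabla g\Big)=0\,.
\end{equation}
The tensor $\mathbf S$ is divergence free in $E$ and continuous up to $\Sigma$, where $\mathbf S\nu=\s\de\,\nabla u-e_\de(u)\,\nu$. Integration by parts turns \eqref{inner} into
\[
\int_\Sigma\Div^\Sigma\big((1+\s\de u)X\big)\,d\H^n=\int_\Sigma\big(\la-g+e_\de(u)-\s^2\big)\,X\cdot\nu\,d\H^n\,,
\]
which is the weak form of the required equation. Finally, if $\Sigma$ and $u$ are locally $C^{k,\alpha}$ in $\Om$, then $H$ is $C^{k-1,\alpha}$. Schauder theory makes $\Sigma$, and then $u$, locally $C^{k+1,\alpha}$. By induction $\Sigma$ is smooth.
\end{proof}

\section{Thickness and weight of collapsed regions}\label{s:thin}

\begin{proof}[Proof of Theorem \ref{t:thin}]
{\it Step one:} We prove (i). The perimeters and the multipliers are bounded, so the limits exist along a subsequence. Given $x\in K$, take the charts of Theorem \ref{t:key}-(a) at points of $\Sigma_j$ tending to $x$. Along a further subsequence the charts converge, and $f_\pm^j\to f_\pm$ in $C^1$. Near $x$, the set $K$ is the union of the graphs of $f_\pm$, and we take $E=\{f_-<t<f_+\}$ as representative. The two graphs are tangent where they touch, and $E$ has density zero at those points. Elsewhere in $\Om$ they form $\pa^*E$. This proves the convergence of the measures, including that of their total masses.

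By \eqref{energy rate}, $P(E_j)+\int_{E_j}g\to\psi_0(\e)$. Each loop of $\C$ meets every $\cl(E_j)$, and hence meets $K\cup E$. Near a point of $K_0$ we have $f_-=f_+$. If $X$ is supported there, the bulk integral in \eqref{inner} tends to zero, because its integrand is bounded by Proposition \ref{p:potential}. Thus $K_0$ is a stationary $C^{1,\alpha}$ hypersurface, and so it is smooth and minimal.

\medskip

\noindent {\it Step two:} We prove (ii). Take Euclidean coordinates centered at $x\in K_0$ in which $K_0$ is the graph of a function $f$ with $\nabla f(0)=0$. In a small cylinder $E_j=\{f_-^j<t<f_+^j\}$, where the $f_\pm^j$ are bounded in $C^{1,\alpha}$ and converge to $f$ in $C^1$. Set $h_j=f_+^j-f_-^j$ and $p=g(x)-\la$. It is enough to show that $h_j(z_j)/\de_j\to\Theta(p)$ whenever $z_j\to0$.

By \eqref{profile}, on the boundary of a slab of width $\theta$ we have $\frac12|\nabla U|^2+V(U)-\s^2=\Pi(\theta)$. Proposition \ref{p:potential} and \eqref{system} therefore show that the mean curvatures of both graphs equal
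\[
\la-g(z,f(z))+\Pi\bigg(\frac{h_j(z)}{\de_j\sqrt{1+|\nabla f(z)|^2}}\bigg)+{\rm o}(1)\,,
\]
uniformly in $z$. Their sum is $-\Div(\ba_j\nabla h_j)$, where $\ba_j$ is defined as in section \ref{s:gap} with $J=\sqrt{1+|\cdot|^2}$.

Let $0<\theta<\Theta(p)$, so that $\Pi(\theta)>p$. In a small fixed ball and for $j$ large, $-\Div(\ba_j\nabla h_j)\ge b>0$ on $\{h_j\le\theta\de_j\}$. Lemma \ref{l:barrier}, centered at $z_j$, with $q=h_j-\theta\de_j$ and $\kappa=0$, gives $h_j(z_j)\ge\theta\de_j$.

Let instead $\Theta(p)<\theta<\infty$, so that $\Pi(\theta)<p$. In the same way, $-\Div(\ba_j\nabla h_j)\le-b<0$ on $\{h_j\ge\theta\de_j\}$. Since $h_j\to0$ uniformly, Lemma \ref{l:barrier} applies to $q=\theta\de_j-h_j$ and gives $h_j(z_j)\le\theta\de_j$. This proves \eqref{thickness law}.

\medskip

\noindent {\it Step three:} We prove (iii). By step two, in the open set $\{x\in\Om\setminus\cl(E):g(x)>\la\}$ we have
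\begin{equation}\label{liquid measure}
\de_j^{-1}\,\mathcal L^{n+1}\mres E_j\weakstar\Theta(g-\la)\,\H^n\mres K_0\,.
\end{equation}
Moreover, every blow-up at points of $E_j\cap\spt X$ is a slab parallel to $K_0$ with $\Pi(\theta)=g-\la$. Let $N$ be the unit normal at the nearest point of $K_0$. By \eqref{profile}, uniformly on $E_j\cap\spt X$,
\[
\mathbf S_j+(g-\la_j)\,\Id=-\de_j^2\,|\nabla u_j|^2\,(\Id-N\otimes N)+{\rm o}(1)\,.
\]
Since $K_0$ is minimal and $X$ is normal to it, $\Div^{K_0}X=0$ on $K_0$. The tensor term in \eqref{inner} is therefore ${\rm o}(\de_j)$, and so is $\s\de_j\int_{\Sigma_j}u_j\,\Div^{\Sigma_j}X$. We divide \eqref{inner} by $\de_j$ and use \eqref{liquid measure} to obtain \eqref{weight law}.
\end{proof}

\section{The minimal surfaces limit}\label{s:dry}

In this section fundamental sets may lie in infinite coverings. The following lemma plays the role of the closure theorem of \cite{MNR1}.

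\begin{lemma}\label{l:dry}
Let $A_j\subset M_j$ be simple sets in $\C$-free coverings, with $\sup_jP(A_j)<\infty$, $|E_{A_j}|\to0$, and $\mu_{A_j}\weakstar\mu$ in $\Om$. Then $\mu(\Om)\ge2\ell$. If equality holds, then $\mu=2\,\H^n\mres S$ for a minimizer $S$ of $\ell$.
\end{lemma}

\begin{proof}
{\it Step one:} We find a fundamental set $A_0$ in a $\C$-free covering with $\mu_{A_0}\le\mu$. Adding copies of $M_j$, we may assume that all fibers are infinite. Fix a non-principal ultrafilter on the indices. Let $M$ be the covering whose sheets over a simply connected open set are the sequences of sheets of the $M_j$, modulo the ultrafilter. A loop with a closed lift to $M$ has a closed lift to some $M_j$, so $M$ is $\C$-free.

Over a ball $B\cc\Om$, define the piece of $A_0$ on a sheet of $M$ as the $L^1$-limit, along the ultrafilter, of the corresponding pieces of the $A_j$. This limit exists by compactness in $BV$, and the definitions agree on overlapping balls. The pieces are disjoint. Lower semicontinuity, applied to finitely many sheets at a time, gives $\mu_{A_0}\le\mu$.

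To see that the pieces fill $B$, order the pieces $A_j^1,A_j^2,\dots$ of $A_j$ by decreasing volume. For $i\ge2$, the relative isoperimetric inequality gives $|A_j^i|\le C(|B|/i)^{1/(n+1)}P(A_j^i;B)$. Hence $\sum_{i>k}|A_j^i|\le Ck^{-1/(n+1)}$ uniformly in $j$, and no volume is lost in the limit. Finally, we keep only the countably many components of $M$ on which $A_0$ has positive measure.

\medskip

\noindent {\it Step two:} Ekeland's principle gives a fundamental set $A\subset M$ with $P(A)+|A\Delta A_0|\le P(A_0)$, and such that $P(A)\le P(A')+|A\Delta A'|$ for all fundamental sets $A'$. Let $S=\Om\cap\spt\mu_A$. Over $\Om\setminus S$ the set $A$ is the image of a continuous section, so $S$ is spanning.

We recall the usual density argument. Suppose that $B_r(x)\cc\Om$, $r\le1$, and $\mu_A(B_r(x))\le c_0r^n$ with $c_0=c_0(n)$ small. By the relative isoperimetric inequality, one piece $A^1$ fills $B_r(x)$ up to a volume $Cc_0r^{n+1}$. Let $\varphi(s)=|B_s(x)\setminus A^1|$. Assigning all of $B_s(x)$ to this piece gives $\mu_A(B_s(x))\le2\varphi'(s)+2\varphi(s)$ for a.e. $s<r$. By the isoperimetric inequality, $\varphi^{n/(n+1)}\le C\varphi'$. Thus $\varphi(r/2)=0$ and $x\notin S$.

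It follows that $\mu_A$ has positive lower density at every point of $S$. By the structure of Caccioppoli partitions \cite[Theorem 4.17]{AFP}, $\mu_A=2\,\H^n\mres\pi(\pa^*A)$. This measure has density zero $\H^n$-a.e. outside $\pi(\pa^*A)$, and so $\mu_A=2\,\H^n\mres S$. Therefore
\[
2\,\ell\le P(A)\le P(A_0)-|A\Delta A_0|\le\mu(\Om)\,.
\]
If $\mu(\Om)=2\ell$, then $A=A_0$, $\H^n(S)=\ell$ and $\mu=\mu_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dry}]
(i) By \eqref{energy rate}, we can choose $\de_1(\e)\le\de_0$ so that $\psi_\de(\e)\le\psi_0(\e)+\e$ for $\de\le\de_1(\e)$. Then \eqref{upper bound} gives $\limsup_jP(E_j)\le2\ell$. We conclude by applying Lemma \ref{l:dry} to a subsequence of the lifts of the $E_j$.

\medskip

\noindent (ii) Let $M$, $A_*$ and $\beta$ be as in the definition of an isolated local minimizer. For each small $\e$, take $\Lambda_0$ and $v$ from Lemma \ref{l:volume} with $T_0=P(A_*)+1$, and decrease $v$ so that $(1+\Lambda_0)v\le\beta/2$. Take $\eta$, $m$ and $\de_0$ from Theorem \ref{t:key} with $\Lambda=\Lambda_0$, and choose $\de_1(\e)\le\de_0$ with $\s\,m\,\de_1(\e)\le\e$.

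Since $M$ is compact, $\T$ has a minimizer $A_j$ among simple sets with $|E_A|=\e_j$ and $|A\Delta A_*|\le\beta$. One competitor is obtained by removing from $A_*$ the preimage of a ball of volume $\e_j$. By \eqref{T bounds}, $\limsup_jP(A_j)\le\limsup_j\T(A_j)\le P(A_*)$. Every $L^1$-limit of the $A_j$ is a fundamental set within distance $\beta$ of $A_*$, and therefore equals $A_*$. It follows that $P(A_j)\to P(A_*)$ and $\mu_{A_j}\weakstar\mu_{A_*}=2\,\H^n\mres S$.

For $j$ large we have $|A_j\Delta A_*|<\beta/2$, so Lemma \ref{l:volume} shows that $A_j$ satisfies \eqref{penalized}. By Theorem \ref{t:key}, Proposition \ref{p:potential} and step four of section \ref{s:main}, the open representative $E_j$ of $E_{A_j}$ has properties (i) and (iii) of Theorem \ref{t:main}, and \eqref{dry limit} holds.

Finally, let $E'$ be as in Theorem \ref{t:main}-(iv), with $c=\eta/8$. By Theorem \ref{t:key}-(b), $\Om\setminus E'$ lifts to a simple set $A'$ with $\mu_{A'}=\H^n\mres(\Om\cap\pa^*E')$ and $|A'\Delta A_j|=|E'\Delta E_j|\le2\e_j<\beta/2$. Hence $\F_{\de_j}(E_j)=\T(A_j)\le\T(A')\le\F_{\de_j}(E')$.
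\end{proof}

\end{document}
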